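\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Capping the reset}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We price convertible bonds with any number of resets, subject to a
  cap on the conversion ratio that is fixed at issue, by means of
  one-factor problems with jump conditions. For a basic class of
  callable and puttable contracts with $n$ resets, the exact price
  follows from $n+1$ one-dimensional PDE's and $n(n-1)/2$
  convolutions. With general discrete dividends, coupons, puts and
  calls, we prove that the data in the jump conditions are piecewise
  analytic. This yields an algorithm that reaches accuracy $\eps$ with
  $O(\log^3(1/\eps))$ one-dimensional PDE's, where a grid in the
  conversion ratio uses a power of $1/\eps$. The stock follows a
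  geometric Brownian motion, interest rates are deterministic, and
  both parties exercise optimally in continuous time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A reset clause raises the conversion ratio of a convertible bond (CB)
after the stock has fallen, so that the conversion value returns to
par. To limit dilution, the issuer normally caps the ratio at a
multiple of its initial value. The price then depends on how much of
this allowance has been used, as well as on the conversion value.

Hoogland, Neumann and Bloch~\cite{HNB} showed that a reset is a jump
condition in a one-dimensional PDE if the cap is a multiple of the
\emph{previous} ratio. Their argument rests on scale invariance, as
does the treatment of discrete lookbacks in Ref.~\cite{Andreasen}. A
cap fixed at issue breaks this invariance. They note that this is the
rule most common in practice, but they can treat it only for a single
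reset, and they discuss proxies for the other cases.

The general-purpose method solves one PDE for each point of a grid in
the extra variable and interpolates between the
solutions~\cite{FVZ}. Resettable CB's have also been priced by
simulation~\cite{KS} and by integral equations~\cite{LZ}. A recent
neural network method~\cite{ZCL} handles rolling-window triggers, but
leaves out the contractual floors on the conversion price. Options
with several reset rights are treated in Refs.~\cite{DKW,AK}, again
using scale invariance. Chebyshev interpolation converges
exponentially when a price is analytic in the interpolated
variable~\cite{GGMM,GMP}. We know of no proof of such regularity for a
contract with capped resets and optimal exercise.

In this article we extend the method of jump conditions to any number
of resets under a fixed cap. The cap enters through one function of
one variable for each reset date, which we call the reset profile. For
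a basic class of contracts the profiles are convolutions of one
another, and the price is obtained exactly.

We also treat contracts in which the optimal conversion, put and call
boundaries move with the remaining allowance. We prove that the
profiles are then analytic apart from isolated algebraic
singularities. No assumption on the number or the transversality of
the exercise boundaries is needed. An adaptive fit turns this into a
polylogarithmic bound on the number of PDE's.

Lastly, we give a model-independent replication of the European
contract by bonds without a cap.

The article is organized as follows. Section~\ref{sec:contract}
specifies the contract and Section~\ref{sec:model} derives the pricing
recursion. Section~\ref{sec:reset} introduces the profiles and
Section~\ref{sec:exact} computes them by convolution.
Sections~\ref{sec:analytic} and~\ref{sec:fit} deal with their
regularity and approximation in the general case.
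Section~\ref{sec:spread} gives the replication. In
Section~\ref{sec:results} we assemble the general algorithm and bound
its cost, and in Section~\ref{sec:conclusions} we conclude.

\section{Statement of the problem}
\label{sec:contract}

The face value is $1$, the stock price is $S$ and the conversion ratio
is $k$. All dates named in the contract are collected in one list
$0=t_0<t_1<\dots<t_m=T$. Period $j$ starts just after the events at
$t_{j-1}$ and ends just before the events at $t_j$. Both parties may
act at any time in a period, including its two ends.

The holder may always convert and receive $kS$. A call in period $j$
pays him $kS$ if $kS\ge B_j$ and $M_j$ otherwise, where
\[
0<B_j\le\infty,\qquad M_j\in\{B_j,\infty\}.
\]
This covers three cases. If $M_j=B_j<\infty$ we have a hard call with
payoff $\max(M_j,kS)$. If $B_j<M_j=\infty$ we have a soft call, by
which the issuer forces conversion once the conversion value reaches
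the trigger $B_j$. If $B_j=\infty$ the bond is call-protected. At the
end of period $j$ the holder may also put the bond for $p_j$, where
$0\le p_j\le B_j$ and $p_j=0$ means that there is no put.

If the bond survives period $j<m$, a coupon $c_j\ge0$ is paid and the
stock goes ex-dividend, $S\to S/(1+d_j)$ with $d_j\ge0$. Next, if $j$
belongs to the set of reset dates
\[
\cR=\{j_1<\dots<j_n\}\subset\{1,\dots,m-1\},
\]
the ratio changes according to
\begin{equation}
  \label{eq:rule}
  k\to\max\big(\alpha k,\min(K,1/S)\big),\qquad K=\beta k_0 .
\end{equation}
Here $k_0$ is the initial ratio and $0<\alpha\le1\le\beta<\infty$.
This is Eq.~(4) of Ref.~\cite{HNB}. The usual contract has $\alpha=1$,
so that the conversion price only moves down. A bond that survives
period $m$ pays $1+c_m$.

\section{Modelling the exercise decisions}
\label{sec:model}

In period $j$ the stock satisfies $dS/S=r_j\,dt+\sigma_j\,dW$ under
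the pricing measure, with constants $r_j\ge0$ and $\sigma_j>0$. We put
$\tau_j=t_j-t_{j-1}$. The price is the value of the stopping game
between holder and issuer~\cite{Kifer}.

The bond without its conversion right has values $\phi_j$ and $\psi_j$
just after and just before the last decisions of period $j$, where
\[
\phi_m=1+c_m,\qquad \psi_j=\min\big(M_j,\max(p_j,\phi_j)\big),\qquad
\phi_{j-1}=c_{j-1}+e^{-r_j\tau_j}\psi_j .
\]
These numbers are positive. We assume throughout that
\begin{equation}
  \label{eq:trigger}
  \psi_j\le B_j .
\end{equation}
This is automatic except for a soft call. There it says that the
trigger does not lie below the value of the straight bond.

Since Eq.~(\ref{eq:rule}) preserves $k\le K$, we can use the variables
\[
x=\log(kS),\qquad z=\log(K/k)\ge0 .
\]
We call $z$ the headroom. It starts at $\log\beta$ and is constant
within a period. We also write
\[
a=-\log\alpha,\qquad b_j=\log B_j,\qquad \delta_j=\log(1+d_j),\qquad
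\ell_j=\begin{cases}\delta_j+a & j\in\cR\\ \delta_j & j\notin\cR .\end{cases}
\]
The events at $t_j$ act by a continuous map $(x,z)\to(x^+,z^+)$, and
Eq.~(\ref{eq:rule}) gives
\begin{equation}
  \label{eq:map}
  x-\ell_j\le x^+\le\max(x-\ell_j,0),\qquad x^+\le x+z,\qquad z^+\le z+a .
\end{equation}

Let $V_j(x,z)$ be the price just after the events at $t_j$. The value
of surviving period $j$ is
\[
C_j(x,z)=c_j+V_j(x^+,z^+)\quad(j<m),\qquad C_m=1+c_m .
\]
Define
\begin{equation}
  \label{eq:D}
  D_j(x,z)=\begin{cases}
    \min\big(M_j,\max(e^x,p_j,C_j(x,z))\big) & x<b_j\\
    e^x & x\ge b_j .
  \end{cases}
\end{equation}
Let $X$ be the path of $x$, and let $\theta$ be the first time in
period $j$ at which $X\ge b_j$, or $t_j$ if there is no such time. We
claim that
\begin{equation}
  \label{eq:game}
  V_{j-1}(x,z)=E\big[e^{-r_j(\theta-t_{j-1})}D_j(X_\theta,z)\big].
\end{equation}

The argument goes back to Refs.~\cite{Ingersoll,BS}. Let $v(x,t)$ be
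the same expectation started at time $t$. Its discounted value is a
martingale up to $\theta$. The discounted conversion value is a
martingale too, and $D_j\ge e^x$, so $v\ge e^x$. For $x<b_j$ we have
$D_j(X_\theta,z)\le M_j$, so $v\le M_j$ because $r_j\ge0$. Hence
neither party gains by stopping before $\theta$. If $X_\theta\ge b_j$,
either party can enforce the value $e^{X_\theta}$. Otherwise
$\theta=t_j$ and $D_j$ is the median of $\max(e^x,p_j)$, $C_j$ and
$M_j$. The holder secures at least $D_j$ by stopping when
$D_j=\max(e^x,p_j)$, and the issuer pays at most $D_j$ by calling when
$D_j=M_j$. By optional stopping and backward induction on $j$, these
strategies form a saddle point. This proves Eq.~(\ref{eq:game}).

So each period requires the Black-Scholes PDE with a fixed boundary at
$b_j$. Subtracting the conversion value, we can write its solution as
\begin{equation}
  \label{eq:V}
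  V_{j-1}(x,z)=e^x+\int G_j(x,u)\big(D_j(u,z)-e^u\big)\,du .
\end{equation}
The kernel vanishes unless $x,u<b_j$. In that case the reflection
principle gives
\begin{equation}
  \label{eq:G}
  G_j(x,u)=e^{-r_j\tau_j}\Big(N_j(u-x)
  -e^{2\mu_j(b_j-x)/\sigma_j^2}N_j(u+x-2b_j)\Big).
\end{equation}
Here $\mu_j=r_j-\sigma_j^2/2$, and $N_j$ is the normal density with
mean $\mu_j\tau_j$ and variance $\sigma_j^2\tau_j$. The second term is
absent if $b_j=\infty$.

We need two sets of estimates. From now on $A$ and $\kappa$ denote
positive constants that depend on the contract and the model, and that
may change from line to line. Backward induction in
Eqs.~(\ref{eq:map}), (\ref{eq:D}) and~(\ref{eq:V}) shows that
$V_j-e^x$ is continuous, non-negative and bounded. Consequently
\begin{equation}
  \label{eq:right}
  c_j+e^{x-\ell_j}\le C_j(x,z)\le e^{x-\ell_j}+A\qquad(j<m).
\end{equation}
Moreover, uniformly for bounded $z$,
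\begin{equation}
  \label{eq:left}
  C_j(x,z)\ge\phi_j,\qquad \lim_{x\to-\infty}C_j(x,z)=\phi_j .
\end{equation}
This is clear for $j=m$. If it holds for $j$, then $D_j\ge\psi_j$ by
Eq.~(\ref{eq:trigger}), and $D_j\to\psi_j$ as $x\to-\infty$. Now
Eq.~(\ref{eq:game}) gives $V_{j-1}\ge e^{-r_j\tau_j}\psi_j$, and
dominated convergence in Eq.~(\ref{eq:V}) gives
$V_{j-1}\to e^{-r_j\tau_j}\psi_j$. By Eq.~(\ref{eq:map}),
$x^+\to-\infty$ while $z^+$ stays bounded, so Eq.~(\ref{eq:left})
holds for $j-1$.

\section{Resetting under a cap}
\label{sec:reset}

A reset either multiplies the old ratio by $\alpha$ or forgets it.
If $x\ge\ell_j$, the ex-dividend stock price satisfies
$\alpha k\ge1/S$, and the new ratio is $\alpha k$. If $x<\ell_j$, the
new ratio is $\min(K,1/S)$. The new state then depends only on
\[
w=\log(KS)=x+z-\delta_j ,
\]
and equals $(\min(w,0),\max(w,0))$. We therefore define the
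\emph{reset profile}
\begin{equation}
  \label{eq:h}
  h_j(w)=\begin{cases}V_j(w,0) & w\le0\\ V_j(0,w) & w\ge0\end{cases}
  \qquad(j\in\cR).
\end{equation}
On the left half-line the cap has been reached. On the right half-line
the bond has been reset to par and has headroom $w$ left. The jump
conditions become
\begin{equation}
  \label{eq:jump}
  C_j(x,z)=c_j+\begin{cases}
    V_j(x-\ell_j,z) & j\notin\cR\\
    V_j(x-\ell_j,z+a) & j\in\cR,\ x\ge\ell_j\\
    h_j(x+z-\delta_j) & j\in\cR,\ x<\ell_j .
  \end{cases}
\end{equation}

Fix a date $t_i$ and a headroom $z$, and suppose that the profiles
after $t_i$ are known. Let $n_{ij}$ be the number of resets strictly
between $t_i$ and $t_j$. In period $j$ we need only the single value
$z+n_{ij}a$ of the headroom. Thus Eqs.~(\ref{eq:D}), (\ref{eq:V})
and~(\ref{eq:jump}) produce $V_i(\cdot,z)$ by solving one
one-dimensional PDE, with jump conditions, from $T$ back to $t_i$. We
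call this a \emph{sweep}. It is the same kind of computation as the
pricing of an ordinary CB.

A sweep reads $h_j(w)$ only for $w<z+(n_{ij}+1)a$. If these values are
changed by at most $\eta$, its output changes by at most $\eta$. This
is because maxima, minima and the kernels $G_j$ do not increase
distances in the supremum norm.

Once all profiles are known, one sweep with $z=\log\beta$ gives the
price for every spot. One sweep with $z=0$ gives the whole left half
of a profile. It remains to find the right halves, for which a sweep
gives only one point.

\section{Exact prices by convolution}
\label{sec:exact}

In this section we suppose that, for $j_1<j\le j_n$,
\begin{itemize}
\item[(a)] $(1-e^{-\ell_j})B_j\le c_j$, where $0\cdot\infty=0$;
\item[(b)] $p_j\le1+c_j$ if $j\in\cR$, and $p_j=0$ otherwise;
\item[(c)] either $M_j=\infty$, or $c_j=0$ and $1\le M_{j+1}\le M_j$.
\end{itemize}
Nothing further is required before the first reset or after the last.
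The main example has $\alpha=1$ and no dividends in the window
$j_1<j\le j_n$. It may have arbitrary coupons, a soft call, and puts
at par on the reset dates.

For $j\in\cR$ let $H_j=\max(p_j,c_j+h_j)$ and
$\Omega_j=[\ell_j,\infty)$. For other $j$ let $\Omega_j=\mathbb R$.
Starting from $i\in\cR$, define
\begin{equation}
  \label{eq:forward}
  \pi_{i,i+1}(u)=G_{i+1}(0,u),\qquad
  \pi_{i,j+1}(u)=\int_{\Omega_j}\pi_{ij}(y)\,G_{j+1}(y-\ell_j,u)\,dy .
\end{equation}
This is the forward equation for a bond that starts at par. Mass is
absorbed at the call boundary, and at each reset date the mass below
$\ell_j$ is removed. One forward solve gives $\pi_{ij}$ for all $j$,
and it does not involve the cap.

\begin{result}
  \label{res:exact}
  Under {\rm(a)--(c)}, for $i\in\cR$ and $w\ge0$,
  \begin{equation}
    \label{eq:conv}
    h_i(w)=h_i(0)+\sum_{j\in\cR,\,j>i}\int_{-\infty}^{\ell_j}\pi_{ij}(u)
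    \Big(H_j(w+u+n_{ij}a-\delta_j)-H_j(u+n_{ij}a-\delta_j)\Big)du .
  \end{equation}
  The price follows exactly from $n(n-1)/2$ convolutions and $2n$
  one-dimensional PDE's. If $\alpha=1$, then $n+1$ PDE's suffice.
\end{result}

To prove this we first simplify Eq.~(\ref{eq:D}) for $x<b_j$ and
$j_1<j\le j_n$. By Eq.~(\ref{eq:right}) and (a) we have $C_j\ge e^x$,
so conversion can be dropped. If $M_j$ is finite, then (c) and the
bound $v\le M_{j+1}$ below the call boundary of period $j+1$ give
\[
C_j\le\max(M_{j+1},e^{x^+})\le\max(M_{j+1},e^x,1)\le M_j ,
\]
so the call can be dropped as well. If $j\in\cR$ and $x\ge\ell_j$,
then $C_j\ge c_j+1\ge p_j$. Together with (b) this shows that
\[
D_j(x,z)=\begin{cases}C_j(x,z) & x\in\Omega_j\\
  H_j(x+z-\delta_j) & x\notin\Omega_j .\end{cases}
\]

Now compare the two sweeps back to $t_i$ with $z=w$ and $z=0$. Let
$U_j(x)$ be the difference of their values just after $t_j$. The
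headroom is irrelevant after the last reset, so $U_{j_n}=0$. For
$i<j\le j_n$, Eqs.~(\ref{eq:V}) and~(\ref{eq:jump}) give
\[
U_{j-1}(x)=\int_{\Omega_j}G_j(x,u)\,U_j(u-\ell_j)\,du
+\int_{\mathbb R\setminus\Omega_j}G_j(x,u)\,\Lambda_j(u)\,du ,
\]
where $\Lambda_j(u)$ is the bracket in Eq.~(\ref{eq:conv}). Iterating
this from $U_i(0)=h_i(w)-h_i(0)$ and using Eq.~(\ref{eq:forward}), we
obtain Eq.~(\ref{eq:conv}).

The profiles are computed in the order $j_n,\dots,j_1$. Each takes one
sweep with $z=0$, and each except $h_{j_n}$ takes one forward solve.
With the final sweep this makes $2n$ PDE's. There is one convolution
for each pair of resets. If $\alpha=1$, a bond without headroom is an
ordinary CB with ratio $K$, and the $n$ sweeps with $z=0$ are parts of
the same sweep. The count then drops to $n+1$, which completes the
proof.

Splitting a path at the next reset that forgets the old ratio is the
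ladder decomposition of random walk theory~\cite{Feller}. It applies
here because, until that reset, the optimal decisions do not depend on
the headroom.

\section{Reset profiles are piecewise analytic}
\label{sec:analytic}

We now drop (a)--(c). The exercise regions then move with $z$, and
they may appear, merge or vanish. We show that this can only produce
singularities of a simple kind.

Call $f:\mathbb R\to\mathbb R$ a \emph{Puiseux function} if, for every
$w_0$ and each sign, there is an integer $q\ge1$ such that
$f(w_0\pm s^q)$ equals a convergent power series in $s$ for small
$s\ge0$. On a compact interval such a function is H\"older continuous,
and it is analytic outside a finite set.

\begin{result}
  \label{res:puiseux}
  For every contract of Sections~\ref{sec:contract}
  and~\ref{sec:model}, all reset profiles are Puiseux functions.
\end{result}

Call $\Phi(x,s)$ \emph{regular} if it is holomorphic on
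$\mathbb C\times\{|s|<s_0\}$ for some $s_0>0$, is real for real
arguments, and satisfies $|\Phi(x,s)|\le Ae^{A|x|}$ for real $x$. We
prove the following by backward induction.
\begin{itemize}
\item[$(P_j)$] For every $z_0\ge0$ and each sign (only $+$ if
  $z_0=0$), there are an integer $q\ge1$ and a regular $\Phi$ such that
  $V_j(x,z_0\pm s^q)=\Phi(x,s)$ for all $x<b_{j+1}$ and $0\le s<s_0$.
\end{itemize}
For $x\ge b_{j+1}$ we have $V_j=e^x$. So Eq.~(\ref{eq:h}) and $(P_j)$
imply that $h_j$ is a Puiseux function when $j\in\cR$.

By a \emph{refinement} we mean replacing $s$ by a power of $s$ and
decreasing $s_0$. Refinements preserve regularity, and we make
finitely many of them. A \emph{curve} is a real convergent power
series $\xi(s)$.

We use one classical fact. Let $J$ be a compact interval, and let
$F(y,s)$ be real analytic and not identically zero on a connected
neighbourhood of $J\times\{0\}$. Then, after a refinement, the zeros of
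$F$ with $y\in J$ and $0<s<s_0$ lie on finitely many curves
$y=\xi(s)$. Indeed, after division by a power of $s$, the function
$F(\cdot,0)$ has finitely many zeros in $J$. For small $s$ all zeros
are close to one of these. Near each of them, the Weierstrass
preparation theorem and Puiseux's theorem~\cite{Fischer} express the
complex zeros as finitely many convergent series in a root of $s$. The
real parts of these series are the required curves.

Assume now that $j=m$, or that $j<m$ and $(P_j)$ holds. To prove
$(P_{j-1})$, fix $z(s)=z_0\pm s^q$. By Eq.~(\ref{eq:jump}), after a
refinement, the $x$-axis splits into finitely many fixed intervals, on
each of which $C_j(x,z(s))$ is given by an expression of one of two
types:
\[
\text{(I)}\quad\text{a regular function},\qquad\qquad
\text{(II)}\quad c_j+h_j\big(x+z(s)-\delta_j\big).
\]
In type (II), which does not occur on the rightmost interval, $h_j$ is
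a bounded Puiseux function. The exercise values $e^x$, $p_j$ and, if
it is finite, $M_j$ are of type~(I).

\paragraph{The tails.}
We first show that no exercise boundary escapes to infinity. By
Eq.~(\ref{eq:left}) there is an $R$ such that, for $x\le-R$ and all
small $s\ge0$,
\[
D_j=\begin{cases}
  p_j & \text{if }\phi_j<p_j\\
  C_j & \text{if }p_j\le\phi_j<M_j\\
  M_j & \text{if }M_j\le\phi_j .
\end{cases}
\]
The inequality $C_j\ge\phi_j$ settles the cases of equality. For the
right tail, we have $D_j=e^x$ for $x\ge b_j$ if $b_j$ is finite. If
$b_j=\infty$, then $M_j=\infty$ and we use Eq.~(\ref{eq:right}). For
large $x$, uniformly in $z$, we get $D_j=C_j$ if $j<m$ and $\ell_j=0$,
and $D_j=e^x$ otherwise. After increasing $R$, the function $D_j$ is
therefore given by a single expression on $x\le-R$, and by a single
expression of type~(I) on $x\ge R$.

\paragraph{The exercise boundaries.}
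On $[-R,R]$ consider the difference between one of the expressions for
$C_j$ and one of the exercise values. For type (I) it either vanishes
identically, or the classical fact places its zeros on finitely many
curves.

For type (II), cover the relevant compact range of $w=x+z(s)-\delta_j$
by finitely many intervals $w=w_0\pm y^p$, $0\le y\le y_0$, on each of
which $h_j$ is analytic in $y$. On such an interval
\[
x=w_0\pm y^p+\delta_j-z(s)
\]
is analytic in $(y,s)$, and so is the difference. Unless it vanishes
identically, its zeros lie on finitely many curves in $y$, which give
curves in $x$. The endpoints $y=0$ and $y=y_0$ give curves in $x$ as
well.

Collect all these curves. Add the constants $\pm R$, $b_j$ and
$\log p_j$, where finite, and the endpoints of the fixed intervals.
Two curves either coincide or are strictly ordered for small $s>0$.
The strip between two consecutive curves is connected. If it lies in
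$|x|\le R$, each difference is continuous on it, and vanishes either
everywhere or nowhere. Hence Eq.~(\ref{eq:D}) selects the same term
throughout the strip. In view of the tails, $D_j(x,z(s))$ is given on
every strip, including the two unbounded ones, by one expression of
type (I) or~(II).

\paragraph{The integration.}
It follows that, for small $s>0$ and $x<b_j$, the integral in
Eq.~(\ref{eq:V}) is a finite linear combination of terms
\[
\int_{-\infty}^{\xi(s)}G_j(x,u)\,\Phi(u,s)\,du,\qquad
\int_{-\infty}^{\xi(s)}G_j(x,u)\,h_j\big(u+z(s)-\delta_j\big)\,du .
\]
Here $\Phi$ is regular and $\xi$ is a curve, or possibly $+\infty$ in
the first term. We take $G_j$ to be the entire function given by
Eq.~(\ref{eq:G}). It has Gaussian decay in $\operatorname{Re}u$,
uniformly for bounded complex $x$ and bounded $\operatorname{Im}u$.
For real $x$ and complex $|\zeta|\le1$, completing the square gives
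\[
\int|G_j(x,u+\zeta)|\,e^{A|u|}\,du\le A'e^{A'|x|}.
\]
A bound of the same form holds for $|G_j(x,u)|$ when $u$ ranges over a
compact subset of $\mathbb C$.

In the first term, the integral up to $\xi(0)$ is regular by these
bounds. The remainder is an integral of a holomorphic function along
the segment from $\xi(0)$ to $\xi(s)$, and is regular too.

In the second term we integrate over $w=u+z(s)-\delta_j$. With the
curve $\omega(s)=\xi(s)+z(s)-\delta_j$ it becomes
\[
\bigg(\int_{-\infty}^{\omega(0)}+\int_{\omega(0)}^{\omega(s)}\bigg)
G_j\big(x,w+\delta_j-z(s)\big)\,h_j(w)\,dw .
\]
The first part is regular, because $h_j$ is bounded and $s$ appears
only in the kernel. The second part vanishes if $\omega$ is constant.
Otherwise $\omega(s)-\omega(0)=\pm s^lg(s)$, with $l\ge1$, $g$
analytic and $g(0)>0$. Substitute $w=\omega(0)\pm y^p$, with $p$
chosen so that $h_j$ is analytic in $y$. The integrand is then
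holomorphic in $(x,y,s)$. The upper limit $(s^lg(s))^{1/p}$ is a curve
after the refinement $s\to s^p$. So the second part is regular as
well.

This proves $(P_{j-1})$ for $s>0$, and the case $s=0$ follows by
continuity. Result~\ref{res:puiseux} is proved.

\section{Fitting a profile}
\label{sec:fit}

The positions and the exponents of the singularities are not known in
advance. We now give a fit that does not need them. Geometric meshes
near an algebraic singularity are classical~\cite{DS}, and so is the
detection of singularities by piecewise polynomial fits and by finite
differences~\cite{GM,PW}. We need a version that tolerates errors in
the data, since the data come from sweeps.

Let $f$ be a Puiseux function and $L$ a positive integer. Suppose that
we can evaluate $f$ on $[-1,L+1]$ with error at most $\eta$. For an
interval $I$, let $\lambda I$ be the concentric closed interval of
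length $\lambda|I|$. Choose a degree $\nu$. On $3I$ place $6\nu^2+1$
equally spaced nodes, including the endpoints, so that the spacing is
\[
g=|I|/(2\nu^2).
\]
Let $P_I$ be a polynomial of degree at most $\nu$ that minimizes the
largest deviation from the data at these nodes, and let $\rho(I)$ be
this deviation. Finding $P_I$ is a linear program.

Start with the partition of $[0,L]$ into unit intervals. Bisect an
interval with the largest $\rho$, and do this $\nu$ times in all. Among
the partitions that occur, keep one for which the largest $\rho$ is
smallest. On each of its intervals $I$, approximate $f$ by $P_I$.

\begin{result}
  \label{res:fit}
  The fit uses at most $(L+2\nu)(6\nu^2+1)$ values of $f$. There are
  constants $A$, $\kappa$ and $\nu_0$, depending only on $f$ and $L$,
  such that for $\nu\ge\nu_0$ its error on $[0,L]$ is at most
  $A\nu^A(\eta+e^{-\kappa\nu})$.
\end{result}

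The count is clear, since each bisection creates two intervals. For the
error we use three standard facts~\cite{DL}, stated on $[-1,1]$ with
the supremum norm. A polynomial of degree at most $\nu$ satisfies
Markov's inequality $\|P'\|\le\nu^2\|P\|$ and Bernstein's inequality
$|P'(u)|\le\nu\|P\|/\sqrt{1-u^2}$. By Bernstein's theorem, a function
that is holomorphic and bounded by $1$ in a fixed neighbourhood of the
interval is within $Ae^{-\kappa\nu}$ of such a polynomial.

Let $J$ be $I$ or $3I$. Every point of $J$ is within $g/2$ of a node in
$J$, so Markov's inequality gives
\begin{equation}
  \label{eq:markov}
  \|P\|_J\le2\max_{\text{nodes in }J}|P|
\end{equation}
for every polynomial of degree at most $\nu$.

Let $\Sigma$ be the finite set of points of $[-3,L+3]$ where $f$ is not
analytic. Around each other $w\in[-1,L+1]$, the function $f$ extends
holomorphically, with a uniform bound, to a disc whose radius is a
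fixed multiple of $\min(1,\operatorname{dist}(w,\Sigma))$. Near
$\Sigma$ this follows from the Puiseux expansions, and elsewhere from
compactness. Rescaling $J$ and applying Bernstein's theorem, we find
\begin{equation}
  \label{eq:bernstein}
  \min_{\deg Q\le\nu}\|f-Q\|_J\le Ae^{-\kappa\nu}
  \qquad\text{if }2J\cap\Sigma=\emptyset ,
\end{equation}
with constants independent of $J$.

\paragraph{The residuals become small.}
If $6I$ misses $\Sigma$, then Eq.~(\ref{eq:bernstein}) with $J=3I$
gives
\begin{equation}
  \label{eq:rho}
  \rho(I)\le\eta+Ae^{-\kappa\nu}.
\end{equation}
Put $l_0=\lfloor\nu/(7|\Sigma|+1)\rfloor$. By H\"older continuity,
Eq.~(\ref{eq:rho}) also holds, with adjusted constants, whenever
$|I|\le2^{-l_0}$. At each dyadic level there are at most $7|\Sigma|$
intervals for which $6I$ meets $\Sigma$. So at most $7|\Sigma|l_0<\nu$
dyadic intervals violate Eq.~(\ref{eq:rho}), and one of the $\nu$
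bisected intervals satisfies it. That interval had the largest residual
in its partition. Hence Eq.~(\ref{eq:rho}) holds for every interval of
the partition that we keep.

\paragraph{A small residual implies a small error.}
Write $\rho'=\rho(I)+\eta$, so that $|f-P_I|\le\rho'$ at the nodes. If
$2I$ misses $\Sigma$, take $Q$ from Eq.~(\ref{eq:bernstein}) with $J=I$
and apply Eq.~(\ref{eq:markov}) to $P_I-Q$. This gives
$\|f-P_I\|_I\le2\rho'+3Ae^{-\kappa\nu}$, as required.

Suppose instead that $2I$ contains a point of $\Sigma$, which we take
as the origin. Since $f$ is continuous but not analytic there, its two
Puiseux expansions have a smallest exponent $\gamma>0$ at which their
terms do not join to a polynomial. Thus
\[
f(u)=Q(u)+\chi(u)+o(|u|^\gamma),\qquad
\chi(u)=a_\pm|u|^\gamma\quad(\pm u\ge0),
\]
where $Q$ is a polynomial of degree less than $\gamma$ and $\chi$ is
not a polynomial. In particular $|f-Q|\le A|I|^\gamma$ on $3I$. For
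$\nu\ge\gamma$, Eq.~(\ref{eq:markov}) yields
\begin{equation}
  \label{eq:PQ}
  \|P_I-Q\|_{3I}\le A\big(\rho'+|I|^\gamma\big).
\end{equation}
It remains to bound $|I|^\gamma$ in terms of $\rho'$.

Fix an integer $l>2\gamma$. For each $\vartheta\in[0,1]$, some $l$-th
difference of $\chi$ on the grid $\vartheta+\mathbb Z$ is nonzero.
Otherwise $\chi$ would agree on that grid with a polynomial. Its growth
would force $\gamma$ to be an integer and the polynomial to be a
multiple of $u^\gamma$, and then $\chi$ itself would be a polynomial.
By continuity and compactness in $\vartheta$, there are $R_0$ and
$\lambda_0>0$ such that every such grid has an $l$-th difference of
modulus at least $2\lambda_0$ that uses only points of $[-R_0,R_0]$.

Now scale by $g\le1/(2\nu^2)$. For all large $\nu$, independently of
$I$, we obtain $l+1$ consecutive nodes in $\frac52I$ on which the
$l$-th difference of $f$ has modulus at least $\lambda_0g^\gamma$. On
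these nodes the $l$-th difference of $Q$ is zero, and that of $f-P_I$
is at most $2^l\rho'$ in modulus. Bernstein's inequality, applied $l$
times on nested intervals, bounds the $l$-th difference of $P_I-Q$ by
$A(g\nu/|I|)^l\|P_I-Q\|_{3I}$. Therefore
\[
\lambda_0(2\nu^2)^{-\gamma}|I|^\gamma
\le2^l\rho'+A\nu^{-l}\big(\rho'+|I|^\gamma\big).
\]
Since $l>2\gamma$, the last term can be absorbed on the left for large
$\nu$. This leaves $|I|^\gamma\le A\nu^{2\gamma}\rho'$, and
Eq.~(\ref{eq:PQ}) gives $\|f-P_I\|_I\le A\nu^{2\gamma}\rho'$. As
$\Sigma$ is finite, this and Eq.~(\ref{eq:rho}) prove
Result~\ref{res:fit}.

\section{European capped CB's are lookback spreads}
\label{sec:spread}

Without early exercise the cap can be removed by a static hedge, in any
model. Let $S_i$ be the stock price at the $i$-th reset and $k_n$ the
final ratio. For $1\le l\le n$ put
\[
K_0=\alpha^nk_0,\qquad K_l=\alpha^{n-l}K,\qquad
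Y_l=\max_{l\le i\le n}\alpha^{n-i}/S_i .
\]
Then, for every function $f$ and on every path,
\begin{equation}
  \label{eq:static}
  f(k_n)=f(K)+\sum_{l=1}^n
  \Big(f\big(\max(Y_l,K_{l-1})\big)-f\big(\max(Y_l,K_l)\big)\Big).
\end{equation}

To see this, note that $K_0\le\dots\le K_n=K$ and that iterating
Eq.~(\ref{eq:rule}) gives
\[
k_n=\max\Big(K_0,\max_{1\le i\le n}\min\big(K_i,\alpha^{n-i}/S_i\big)\Big).
\]
For $K_{l-1}\le u<K_l$ we thus have $k_n>u$ exactly when $Y_l>u$. If
$[y]_l$ denotes the point of $[K_{l-1},K_l]$ nearest to $y$, this says
that $[k_n]_l=[Y_l]_l$. Now Eq.~(\ref{eq:static}) follows from the two
identities
\begin{align*}
  f(k_n)&=f(K_0)+\sum_{l=1}^n\big(f([k_n]_l)-f(K_{l-1})\big),\\
  f([y]_l)&=f\big(\max(y,K_{l-1})\big)-f\big(\max(y,K_l)\big)+f(K_l).
\end{align*}

Take $f(k)=\max(kS(T),1+c_m)$. Each term in the sum of
Eq.~(\ref{eq:static}) is then the difference of two bonds that have no
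cap and only the resets $l,\dots,n$. Such bonds are the lookbacks of
Ref.~\cite{HNB}. In our model a single run of the scheme given there
yields their values just before the $l$-th reset, for all $l$. Gaussian
integrals then bring these values back to $t_0$. For $\alpha=1$ only
the term $l=1$ survives, and we recover the familiar description of a
cap as a spread.

\section{Results}
\label{sec:results}

We can now price the general contract. Put
\[
L_i=\lceil\log\beta\rceil+i\,\lceil a+1\rceil .
\]
For $i=n,\dots,1$, compute $h_{j_i}$ on $w\le0$ by one sweep, and on
$[0,L_i]$ by the fit of Section~\ref{sec:fit}. Each value that the fit
requests at $w>0$ is supplied by one sweep with $z=w$. Every sweep uses
the approximate profiles already computed. Finish with one sweep back
to $t_0$ with $z=\log\beta$.

\begin{result}
  \label{res:main}
  Take any contract of Sections~\ref{sec:contract}
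  and~\ref{sec:model}. Suppose that each sweep is solved, for the
  profiles given to it, with uniform error at most $\eta$. Then the
  algorithm uses $O(\nu^3)$ sweeps, and for all sufficiently large
  $\nu$ its error is at most
  \[
  A\nu^A\big(\eta+e^{-\kappa\nu}\big),
  \]
  uniformly in the spot price. In particular, accuracy $\eps$ is
  reached with $O(\log^3(1/\eps))$ sweeps, each solved to accuracy
  $\eps/\log^{O(1)}(1/\eps)$.
\end{result}

For the proof, let $\eps_i$ be the error of the $i$-th profile on
$(-\infty,L_i]$. A sweep for this profile has $z\le L_i+1$. It reads
the $l$-th profile, $l>i$, only at
\[
w<L_i+1+(l-i)a\le L_l .
\]
By Section~\ref{sec:reset}, its output has error at most
$\eta+\max_{l>i}\eps_l$. Results~\ref{res:puiseux} and~\ref{res:fit}
then give
\[
\eps_i\le A\nu^A\Big(\eta+e^{-\kappa\nu}+\max_{l>i}\eps_l\Big),
\]
where the maximum is zero for $i=n$. The final sweep reads the $l$-th
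profile at $w<\log\beta+la\le L_l$, so its error is at most
$\eta+\max_l\eps_l$. Induction over the $n$ resets proves the error
bound. The number of sweeps is at most
$1+\sum_i\big(1+(L_i+2\nu)(6\nu^2+1)\big)$, which completes the proof.

If the singular points and their exponents are known, then
$O(\log(1/\eps))$ sweeps suffice. One cuts $[0,L_i]$ into finitely many
closed intervals, on each of which the profile is analytic in a
variable $s=|w-w_0|^{1/q}$. Interpolation at $\nu+1$ Chebyshev points
in $s$ has error $O(e^{-\kappa\nu}+\eta\log\nu)$ for data of accuracy
$\eta$, and the induction is unchanged.

Result~\ref{res:main} also holds if each reset is limited in addition
by a factor $e^{a'}\ge1$,
\[
k\to\max\big(\alpha k,\min(e^{a'}k,K,1/S)\big),
\]
which combines the two rules of Ref.~\cite{HNB}. The bounds in
Eq.~(\ref{eq:map}) remain true. For $z\ge a'$ and $x\le\delta_j-a'$,
the last line of Eq.~(\ref{eq:jump}) is replaced by
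$V_j(x-\delta_j+a',z-a')$. Since $z(s)-a'$ has a fixed sign for small
$s>0$, this adds at most one interval of type~(I) in
Section~\ref{sec:analytic}. After $l$ resets a sweep now needs the
non-negative headrooms among $z+ia-(l-i)a'$, $0\le i\le l$. It
therefore consists of at most $n+1$ one-dimensional PDE's.

The table compares the number of one-dimensional PDE's needed for the
rule in Eq.~(\ref{eq:rule}). The entry for the grid is the usual
second-order estimate. Interpolation of a higher fixed degree changes
the exponent, but still gives a power of $1/\eps$.
\begin{center}
  \begin{tabular}{lll}
    \hline
    Method & Contracts & Number of PDE's\\
    \hline
    Ref.~\cite{HNB} & one reset & $1$, exact\\
    Grid, linear interpolation & $n$ resets & order $\eps^{-1/2}$\\
    Eq.~(\ref{eq:static}) & $n$ resets, European & $1$, exact\\
    Result~\ref{res:exact} & $n$ resets, (a)--(c) & $2n$ ($n+1$ if $\alpha=1$), exact\\
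    Result~\ref{res:main} & $n$ resets & $O(\log^3(1/\eps))$\\
    \hline
  \end{tabular}
\end{center}
The last line is an asymptotic statement for a fixed contract. Its
constants are not explicit, and we have made no numerical tests. We
therefore do not claim that the adaptive fit is faster than a grid at
any particular tolerance.

\section{Conclusions}
\label{sec:conclusions}

A cap fixed at issue can be moved into the jump conditions of a
one-factor problem, for any number of resets. Under the conditions of
Section~\ref{sec:exact} the data in these jump conditions follow
exactly from convolutions. In general they are Puiseux functions, and
the cap costs only a polylogarithmic factor in the number of PDE's.

The proofs use the fact that, between contract dates, the bond is
optimally terminated only at a fixed call boundary. Notice periods,
continuous dividends and accrued interest on a hard call can create a
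free boundary within a period, and we have not treated them. Averaging
windows and stochastic interest rates are also outside our model.

\end{document}
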